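\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ren}{\mathbb R^n}
\newcommand{\Ben}{{\mathbf B}^n}
\newcommand{\Pe}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\st}{\; : \;}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}[2]{D\left(#1\,\middle\|\,#2\right)}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dist}{dist}

\title{Only Sharp Corners Are Hard to Illuminate}
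\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Illumination Conjecture asserts that $2^n$ directions suffice to illuminate
a convex body in $\Ren$. We show that $o(2^n)$ directions illuminate the whole
boundary of any centrally symmetric convex body, apart from a set of Hausdorff
dimension less than $n^{0.99}$. Moreover, in high dimensions the conjecture
holds for every symmetric body whose normal cones have dimension at most
$n-n^{0.99}$. The proof is probabilistic.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a convex body in $\Ren$. The \emph{normal cone} $N(x)$ at a point
$x\in\bd K$ consists of the outer normal vectors of $K$ at $x$ and the origin
$o$. A direction $u$ \emph{illuminates} $x$ if $x+su\in\inter K$ for some $s>0$.
Equivalently, $\langle u,\nu\rangle<0$ for every non-zero $\nu\in N(x)$. The
\emph{illumination number} ${\rm i}(K)$ is the least number of directions that
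together illuminate $\bd K$. It is also the least number of translates of
$\inter K$ that cover $K$.

The \emph{Illumination Conjecture} of Levi, Hadwiger, Gohberg, Markus and
Boltyanski states that ${\rm i}(K)\leq 2^n$, with equality only for
parallelotopes; see \cite{BKh,BMS} for its history, and the preprint \cite{AHZ}
for the inequality in dimension three. For symmetric bodies, Rogers' covering
theorem gives ${\rm i}(K)=O(2^n n\log n)$, see \cite{RZ}. Gorodzha \cite{Go}
recently extended this bound to all convex bodies by proving Nasz\'odi's
fractional form of the conjecture \cite{Na09}.

If all normal cones are one-dimensional, then $K$ is smooth and
${\rm i}(K)=n+1$. Extensions of this classical fact restrict the number of
singular points (see \cite{BMS}), or the angular size of the normal cones
\cite{BKi}. At the other end are the vertices of the cube and the spikes of
Nasz\'odi's spiky ball \cite{Na16a}, a body close to the Euclidean ball whose
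illumination number is exponentially large. Their normal cones are
$n$-dimensional.

We show that, for symmetric bodies, every point can be illuminated within the
budget of $2^n$ directions unless its normal cone has almost full dimension.
Nothing is assumed about the number, the size or the shape of the normal cones.

\begin{thm}\label{thm:main}
Let $n$ be sufficiently large, and let $K$ be an $o$-symmetric convex body in
$\Ren$. Then there is a set of at most
\begin{equation}\label{eq:main}
2^n\exp\left(-\tfrac12 n^{0.01}\right)
\end{equation}
directions that illuminates every $x\in\bd K$ with $\dim N(x)\leq n-n^{0.99}$.
\end{thm}

We know of no earlier bound for these points below the general one.

\begin{cor}\label{cor:main}
Let $n$ and $K$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item Fewer than $2^n$ directions illuminate all of $\bd K$ except for a set of
Hausdorff dimension less than $n^{0.99}$.
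\item If $K$ is a polytope, then fewer than $2^n$ directions illuminate all of
its faces of dimension at least $n^{0.99}$ in their relative interiors.
\item If all normal cones of $K$ have dimension at most $n-n^{0.99}$, then the
Illumination Conjecture holds for $K$. This is the case for any intersection of
at most $n-n^{0.99}$ smooth $o$-symmetric convex bodies.
\end{enumerate}
\end{cor}

The base $2$ in \eqref{eq:main} cannot be lowered. Indeed, no direction
illuminates two parallel $k$-faces of the cube, so its $k$-faces require
$2^{n-k}$ directions. For fixed $k$, illuminating these faces is the Tur\'an
problem for the hypercube, see \cite{EIL,Pe}.

Our result falls short of the conjecture for symmetric bodies in general. It
says nothing about the vertices of a polytope, and it does not improve the
general bound on ${\rm i}(K)$.

Next, we describe the proof. The vector $-z$ weakly illuminates $x$ whenever
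$z\in x+K$, and $x+K$ occupies a $2^{-n}$ fraction of $2K$. This is the source
of the fractional bound in \cite{Na09}. If a subspace $E$ is orthogonal to
$N(x)$, then $x+K$ may be replaced by the cylinder $x+K+E$. For a single pair
$(x,E)$, this may gain almost nothing (Remark~\ref{rem:single}). We show that
this cannot happen for all members of a family of pairs that is hard to
illuminate.

To do so, we move $x$ slightly towards another point $\tilde x$ of the family,
which is nearly independent of $E$. The move is almost free of cost because,
near a typical point, a convex body is almost a cylinder in all but $o(n)$
directions (Proposition~\ref{prop:local}).

We study $K$ locally through Gaussian observations of a random point, as in
Eldan's stochastic localization \cite{El}. Lemma~\ref{lem:step} is a form of the
Brascamp--Lieb inequality for marginals \cite{BL}. The final step is the greedy
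argument on a net, as in \cite{Na16b,Go}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n$ is sufficiently large, and the constants implied by $O(\cdot)$
are absolute. We write $|\cdot|$ for the Euclidean norm, $\Ben$ for its unit
ball, $\gamma$ for the standard Gaussian measure, and $G,G'$ for standard
Gaussian vectors independent of everything introduced before them. For a matrix
$P$ and a subspace $H$, the trace of the compression of $P$ to $H$ is $\tr_HP$.

Let $K=-K$, and let $U$ be a uniform random point of $K$, with law $\upsilon$.
By affine invariance, we assume that $\Cov U=\Id$. Then, by \cite{KLS},
\begin{equation}\label{eq:radii}
\Ben\subset K\subset (n+1)\Ben.
\end{equation}

We denote relative entropy by $\KL{\cdot}{\cdot}$, identifying a random vector
with its law. We use freely the chain rule, convexity, the data processing
inequality, and Gibbs' inequality
\begin{equation}\label{eq:gibbs}
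\int f\,d\rho\leq \KL{\rho}{\rho_0}+\log\int e^f\,d\rho_0.
\end{equation}
The latter implies that $\KL{\rho}{\rho_0}\geq-\log\rho_0(B)$ if $\rho(B)=1$,
and that $\KL{\rho}{\gamma}\geq|m|^2/2$ if $\rho$ has mean $m$.

\begin{lem}[{Eldan--Lehec \cite{EL}, Bizeul--Klartag \cite{BK}}]\label{lem:gauge}
There is a number $\Lambda\geq\log n$ with $\Lambda=O(\log n)$ such that every
norm $\|\cdot\|$ on $\Ren$ satisfies
\[
\Lambda^{-1}\,\Ee\|G\|\leq\Ee\|U\|\leq\Lambda\,\Ee\|G\|.
\]
\end{lem}

By Borell's lemma (see \cite{BGVV}), there is an absolute constant $c_0>0$ such
that, for every norm and every $r>0$,
\begin{equation}\label{eq:borell}
\Pe\left(\|U\|>r\,\Ee\|U\|\right)\leq 2e^{-c_0r}.
\end{equation}

\begin{lem}[{Brascamp--Lieb \cite{BL}}]\label{lem:BL}
Let $W$ have density $e^{-\psi}$, where $\psi$ is smooth and $\nabla^2\psi$ is
positive definite. Then every smooth Lipschitz function $F$ satisfies
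\[
\Var F(W)\leq\Ee\left\langle(\nabla^2\psi(W))^{-1}\nabla F(W),\nabla F(W)\right\rangle.
\]
Furthermore, $\gamma$ conditioned on a convex body has covariance at most $\Id$.
\end{lem}

\begin{lem}[{Fradelizi--Madiman--Wang \cite{FMW}}]\label{lem:FMW}
Let $p$ be a log-concave density on $\mathbb R^d$, and let $h=-\int p\log p$.
Then $\log\int p^{1-\beta}\leq\beta h+d\beta^2$ for $|\beta|\leq1/2$.
\end{lem}

Together with \eqref{eq:gibbs}, this shows that any random vector $Q$ in
$\mathbb R^d$ satisfies
\begin{equation}\label{eq:content}
\left|\Ee\log p(Q)+h\right|\leq d\beta+\KL{Q}{p}/\beta,
\qquad\text{for }0<\beta\leq 1/2.
\end{equation}

The next lemma is the usual argument behind the dual Sudakov inequality, cf.\
\cite{LT}.

\begin{lem}\label{lem:cover}
Let $M$ be an $o$-symmetric convex body with $\gamma(M)\geq e^{-L}$, where
$L\geq1$. Let $\|\cdot\|$ be the norm with unit ball $M+\sqrt L\,\Ben$. Then
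$\Ee\|G\|\leq3$, and this unit ball is covered by at most $e^{2L}$ translates of
$3M$.
\end{lem}

\begin{proof}
The function $\dist(\cdot,M)$ is $1$-Lipschitz and vanishes with probability at
least $e^{-L}$. By Gaussian concentration, $\Ee\dist(G,M)\leq\sqrt{2L}$. Since
$\|G\|\leq1+\dist(G,M)/\sqrt L$, the first claim follows.

Take a maximal family of pairwise disjoint sets $\xi+M$ with $|\xi|\leq\sqrt L$.
As $M=-M$, each has measure at least $e^{-|\xi|^2/2}\gamma(M)\geq e^{-2L}$. By
maximality, the sets $\xi+2M$ cover $\sqrt L\,\Ben$.
\end{proof}

\section{The Body near a Random Point}\label{sec:local}

For the rest of the paper, we fix
\[
\eps=n^{-1/100},\qquad \eta=\eps^{38},\qquad L=\eps^{5/2}n.
\]
Note that any fixed power of $\Lambda$ is smaller than any fixed positive power
of $1/\eps$.

Let $S=U+\eta G$. Given $S=s$, the law of $U$ is the Gaussian measure with mean
$s$ and covariance $\eta^2\Id$, conditioned on $K$. We call it $\pi_s$. The cost
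of moving $\pi_s$ by a vector $y$ without leaving $K$ is measured by
\[
c_s(y)=-\log\pi_s\big((K+y/2)\cap(K-y/2)\big).
\]
The function $c_s$ is even and non-negative, it vanishes at $o$, and it is convex
by Pr\'ekopa's theorem. Since $K=-K$, we have $c_{-s}=c_s$.

For the cube, a move by $\theta G$ with small $\theta$ has cost of order
$\theta n$. We show that in any body the cost is much smaller on a set of moves
of Gaussian measure $e^{-o(n)}$.

\begin{prop}\label{prop:local}
With probability at least $1/2$, the $o$-symmetric convex set
\[
M_S=\left\{y\st |y|\leq2\sqrt n,\ \ c_S(\eps^{61}y)\leq\eps^{64}n\right\}
\]
satisfies $\gamma(M_S)\geq e^{-L}$.
\end{prop}

For a convex body $C$, let $\gamma_C$ be $\gamma$ conditioned on $C$, and set
\[
V(C)=-\log\gamma(C)=\KL{\gamma_C}{\gamma},\qquad P(C)=\Id-\Cov(\gamma_C).
\]
By Lemma~\ref{lem:BL}, $0\leq P(C)\leq\Id$. For $\sigma>0$, consider the random
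body
\[
C_\sigma=\big(K-(U+\sigma G)\big)/\sigma .
\]
Given $U+\sigma G$, the vector $-G$ has law $\gamma_{C_\sigma}$.

\begin{lem}\label{lem:small}
If $\sigma\geq1/n$, then both $\Ee V(C_\sigma)$ and $\Ee\tr P(C_\sigma)$ are
$O(\Lambda\sigma n)$.
\end{lem}

\begin{proof}
The density of $U+\sigma G$ at $s$ is $\gamma((K-s)/\sigma)/\vol K$. Thus,
$\Ee V(C_\sigma)$ is the differential entropy of $U+\sigma G$ minus
$\log\vol K$. We bound this entropy by comparison with the function
$e^{-n\|x\|_K}$, whose integral is $n!\,n^{-n}\vol K$. Lemma~\ref{lem:gauge}
gives $\Ee\|G\|_K\leq\Lambda$, and hence
\[
\Ee V(C_\sigma)\leq n\,\Ee\|U+\sigma G\|_K+\log(n!\,n^{-n})
\leq\Lambda\sigma n+O(\log n).
\]
Let $m$ be the mean of $\gamma_{C_\sigma}$. Then
$n=\Ee|G|^2=\Ee|m|^2+n-\Ee\tr P(C_\sigma)$, and $|m|^2\leq2V(C_\sigma)$.
\end{proof}

Next, we compare two scales. Let $C$ be a convex body, let $Y$ have law
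$\gamma_C$, and let $0<v<1$. Set
\begin{equation}\label{eq:step}
W=\sqrt{1-v}\,Y+\sqrt v\,G',\qquad C'=\big(C-\sqrt{1-v}\,W\big)/\sqrt v,
\qquad P'=P(C').
\end{equation}
Given $W$, the vector $(Y-\sqrt{1-v}\,W)/\sqrt v$ has law $\gamma_{C'}$. The
density of $W$ with respect to $\gamma$ is $g(W)=\gamma(C')/\gamma(C)$.
Differentiation under the integral sign gives
\begin{equation}\label{eq:deriv}
-\nabla^2\log g(W)=\frac{1-v}{v}\,P',\qquad
\nabla_W\,\Ee[Y\mid W]=\sqrt{1-v}\,(\Id-P').
\end{equation}

We observe that if $C=C_\sigma$ and $Y=-G$, then $C'$ has the law of
$C_{\sigma\sqrt v}$. Indeed, $C'=(K-S')/(\sigma\sqrt v)$, where
$S'=U+\sigma vG+\sigma\sqrt{v(1-v)}\,G'$.

\begin{lem}\label{lem:step}
In the setting of \eqref{eq:step},
\[
P(C)\geq\Ee\left[P'\big(v\,\Id+(1-v)P'\big)^{-1}\right]\geq\Ee P'.
\]
\end{lem}

\begin{proof}
We have $\Cov Y=\Ee\Cov(Y\mid W)+\Cov\Ee[Y\mid W]$. The first term equals
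$v\,\Ee(\Id-P')$. By \eqref{eq:deriv} and Lemma~\ref{lem:BL}, the second is at
most
\[
\Ee\left[(1-v)(\Id-P')^2\left(\Id+\tfrac{1-v}{v}P'\right)^{-1}\right].
\]
It remains to note that, for each eigenvalue $p\in[0,1]$ of $P'$,
\[
1-v(1-p)-\frac{v(1-v)(1-p)^2}{v+(1-v)p}=\frac{p}{v+(1-v)p}\geq p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $C=C_\eta=(K-S)/\eta$, and write $V=V(C)$ and $P=P(C)$. Let $H$ be the span
of the eigenvectors of $P$ with eigenvalue at most $\eps^{70}$.

Apply Lemma~\ref{lem:step} to the body $C_{\eps^3}$ with $v=\eps^{70}$, so that
the resulting body has the law of $C_\eta$. The fraction $p/(v+(1-v)p)$ is at
least $1/2$ for $p>v$, and at least $p/(2v)$ for $p\leq v$. Taking traces and
using Lemma~\ref{lem:small}, we obtain
\begin{equation}\label{eq:H}
\Ee\codim H=O(\Lambda\eps^3n),\qquad \Ee\tr_HP=O(\Lambda\eps^{73}n).
\end{equation}

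Now, we fix $S$, and construct a pair of nearby points of $C$ whose difference is
close to a Gaussian vector. Let $a=\eps^{46}$ and $b=\eps^{54}$, and let $\Sigma$
be the operator that equals $a\,\Id$ on $H$ and $b\,\Id$ on $H^\perp$. Let $Y$
have law $\gamma_C$, let
\[
W_\Sigma=(\Id-\Sigma)^{1/2}Y+\Sigma^{1/2}G',
\]
and let $Y'$ be a conditionally independent copy of $Y$ given $W_\Sigma$.

We compare this with the \emph{free model}, which is the same construction with
$\Ren$ in place of $C$. In the free model, $Y-Y'$ and $(Y+Y')/2$ are independent
centered Gaussian vectors with covariances $2\Sigma$ and $\Id-\Sigma/2$. We call
their laws $\gamma_1$ and $\gamma_2$.

Let $q(w)$ be the probability, in the free model, that $Y\in C$ given
$W_\Sigma=w$. The density of $(Y,W_\Sigma,Y')$ with respect to the free model is
$\mathbf 1_C(Y)\mathbf 1_C(Y')/(\gamma(C)q(W_\Sigma))$, and that of $W_\Sigma$
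with respect to $\gamma$ is $q/\gamma(C)$. So, the relative entropy of $(Y,Y')$
with respect to the free model is at most $V+F$, where
\[
F=-\Ee\log q(W_\Sigma)=V-\KL{W_\Sigma}{\gamma}.
\]
Let $y=Y-Y'$. The midpoint $(Y+Y')/2$ lies in $C^y=(C+y/2)\cap(C-y/2)$, and the
chain rule yields
\begin{equation}\label{eq:chain}
\KL{y}{\gamma_1}-\Ee\log\gamma_2(C^y)\leq V+F.
\end{equation}

To estimate $F$, take $W,C',P'$ and $g$ as in \eqref{eq:step}, with $v=b$. Then
$V-\KL{W}{\gamma}=\Ee V(C')$. The law of $W_\Sigma$ is obtained from that of $W$
by running the Ornstein--Uhlenbeck semigroup along $H$ for time
$\frac12\log\frac{1-b}{1-a}\leq a$. During this time, the relative entropy
decreases at the rate of the Fisher information along $H$, and this rate is
non-increasing (see \cite{BGL}). Initially, by Gaussian integration by parts and
\eqref{eq:deriv}, the rate is
\[
\int\frac{|\nabla_Hg|^2}{g}\,d\gamma
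=\frac{1-b}{b}\,\Ee\tr_HP'+\Ee|W_H|^2-\dim H,
\]
where $W_H$ is the projection of $W$ onto $H$. We have $\Ee P'\leq P$ by
Lemma~\ref{lem:step}. Moreover, $\Cov W\leq\Id$ and $|\Ee W|^2\leq2V$. Hence,
\begin{equation}\label{eq:F}
F\leq\Ee V(C')+\frac ab\tr_HP+2aV.
\end{equation}

Next, we replace $\gamma_2$ by $\gamma$ in \eqref{eq:chain}. Let
$\beta=\eps^{-27}$, and let $u_1,\ldots,u_n$ be the eigenvalues of $\Sigma/2$.
Then
\[
\int\left(\frac{d\gamma_2}{d\gamma}\right)^{\beta+1}d\gamma
=\prod_{i=1}^n(1-u_i)^{-\beta/2}(1+\beta u_i)^{-1/2}\leq e^{n\beta^2a^2}.
\]
By H\"older's inequality, every Borel set $B$ satisfies
\[
-\log\gamma(B)\leq-(1+1/\beta)\log\gamma_2(B)+n\beta a^2.
\]
Since $-\log\gamma(C^y)=V+c_S(\eta y)$, it follows from \eqref{eq:chain} that
\begin{equation}\label{eq:Xi}
\KL{y}{\gamma_1}+\Ee\,c_S(\eta y)\leq\Xi,\qquad\text{where }\
\Xi=V/\beta+2F+n\beta a^2.
\end{equation}

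Finally, we average over $S$. The body $C'$ has the law of $C_{\eta\sqrt b}$, and
$\eta\sqrt b=\eps^{65}$. By Lemma~\ref{lem:small}, \eqref{eq:H} and
\eqref{eq:F}, we have $\Ee\,\Xi=O(\Lambda\eps^{65}n)$. By Markov's inequality,
with probability at least $1/2$,
\[
\Xi+1\leq\eps^{64}n\qquad\text{and}\qquad\codim H=O(\Lambda\eps^3n).
\]
Fix such an $S$. By \eqref{eq:gibbs} and \eqref{eq:Xi}, the integral of
$e^{-c_S(\eta y)}$ with respect to $\gamma_1$ is at least $e^{-\Xi}$. Therefore,
\[
\gamma_1\{y\st c_S(\eta y)\leq\Xi+1\}\geq e^{-\Xi}-e^{-\Xi-1}\geq e^{-\Xi-1}.
\]
The density of $\gamma_1$ is at most $(a/b)^{(\codim H)/2}$ times the density of
$\sqrt{2a}\,G$, and $\eta\sqrt{2a}\geq\eps^{61}$. Thus,
\[
\gamma\{y\st c_S(\eps^{61}y)\leq\eps^{64}n\}\geq
\exp\left(-O(\Lambda^2\eps^3n)\right)\geq2e^{-L}.
\]
Since $\gamma\{|y|>2\sqrt n\}\leq e^{-n/2}\leq e^{-L}$, the proof is complete.
\end{proof}

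\section{Choosing the Directions}\label{sec:directions}

Let $k=\lceil\eps n\rceil=\lceil n^{0.99}\rceil$ and $\lambda=1+1/n$. The
following statement provides one step of the greedy procedure.

\begin{prop}\label{prop:heavy}
Let $A=(X,E)$ be a random pair that takes finitely many values, where
$X\in\lambda K$ and $E$ is a $k$-dimensional linear subspace of $\Ren$. Then there
is a point $z\in(1+\lambda)K$ with
\[
\Pe(z\in X+K+E)>e^{1/\eps}(1+\lambda)^{-n}.
\]
\end{prop}

\begin{proof}
Suppose that there is no such point. Let $\mu$ be the law of $A$, and take $U$
independent of $A$. We will use our assumption in two ways. First, the point
$Z=(X+U)/(1+\lambda)$ lies in $K$, and
\begin{equation}\label{eq:density}
\text{the law of $Z$ is at most $e^{1/\eps}\upsilon$.}
\end{equation}
Second, integration over $z\in(1+\lambda)K$ gives
\begin{equation}\label{eq:volume}
\Ee\,\vol\big((X+K+E)\cap(1+\lambda)K\big)\leq e^{1/\eps}\vol K.
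\end{equation}

\medskip\noindent\emph{Grouping the values of $A$.}
Set $t=\eps^{82}$. Consider an $s$ with $\gamma(M_s)\geq e^{-L}$, and let
$\|\cdot\|$ be the norm with unit ball $M_s+\sqrt L\,\Ben$. By
Lemmas~\ref{lem:gauge} and~\ref{lem:cover}, $\Ee\|U\|\leq3\Lambda$. By
\eqref{eq:borell}, there is an $R_0=O(\Lambda/\eps)$, independent of $s$, with
$\Pe(\|U\|>R_0)\leq e^{-1/\eps}/4$. Then $\Pe(\|Z\|>R_0)\leq1/4$ by
\eqref{eq:density}. Since $X=(1+\lambda)Z-U$, we get
$\Pe(\|X\|\leq4R_0)\geq1/2$.

By Lemma~\ref{lem:cover}, the ball $\{\|x\|\leq4R_0\}$ is covered by at most
$e^{2L}$ translates of $12R_0M_s$. The difference $y$ of two points of the same
translate lies in $RM_s$, where $R=24R_0$. As $c_s$ is convex and
$tR\leq\eps^{61}$, we have
\begin{equation}\label{eq:cell}
|y|\leq2R\sqrt n\qquad\text{and}\qquad c_s(ty)\leq tR\eps^3n.
\end{equation}

We call a point $s$ \emph{good} if there are at most $e^{2L}$ disjoint sets of
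values of $A$, called \emph{cells}, with the following two properties. Their
total $\mu$-measure is at least $1/2$, and $y=\tilde x-x$ satisfies
\eqref{eq:cell} whenever $(x,E)$ and $(\tilde x,\tilde E)$ are in the same cell.
By Proposition~\ref{prop:local} and the above, $U+\eta G$ is good with
probability at least $1/2$. There are only finitely many families of cells, and
$c_{-s}=c_s$. So, we may choose the cells as a measurable function of $s$, with
the same choice at $s$ and at $-s$.

\medskip\noindent\emph{The coupling.}
We now define a new joint law. Let $S$ have the law of $U+\eta G$ conditioned to
be good. Pick one of the cells of $S$, with probability proportional to its
$\mu$-measure. Pick $A=(X,E)$ and $\tilde A=(\tilde X,\tilde E)$ independently
from $\mu$ conditioned on this cell, and set $y=\tilde X-X$. Pick $Y$ from
$\pi_S$ conditioned on the event that both of the points
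\[
U_+=Y+ty/2,\qquad U_-=Y-ty/2
\]
lie in $K$. Finally, let $\tilde Z=(\tilde X+U_-)/(1+\lambda)\in K$. Until
further notice, expectations refer to this law.

The law has two symmetries. Exchanging $A$ and $\tilde A$ changes the sign of
$y$ and keeps $S$ and $Y$. Thus, $\Ee\langle Y-S,y\rangle=0$. Changing the signs
of $S$ and $Y$ shows that
\begin{equation}\label{eq:reflect}
(A,U_+)\text{ and }(A,-U_-)\text{ have the same law.}
\end{equation}

Given $(S,A,\tilde A)$, the logarithm of the density of $U_\pm$ with respect to
$\pi_S$ is $c_S(ty)+(|U_\pm-S|^2-|Y-S|^2)/(2\eta^2)$. By the first symmetry and
\eqref{eq:cell}, its expectation is
\[
\Delta=\Ee\,c_S(ty)+\frac{t^2\,\Ee|y|^2}{8\eta^2}
\leq tR\eps^3n+\frac{tR^2\eps^6n}{2}=O(\Lambda\eps^2tn).
\]

Consider the reference law in which $S=U+\eta G$, and $A$ and $\tilde A$ are
independent of $(S,U)$ and of each other, with law $\mu$. The relative entropy of
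our $(S,A)$ with respect to it is at most $2\log2$. That of $(S,A,\tilde A)$ is
at most $2L+3\log2$, as there are at most $e^{2L}$ cells. By the chain rule and
convexity,
\begin{align}
\KL{(A,U_\pm)}{\mu\otimes\upsilon}&\leq\Delta+2,\label{eq:D1}\\
\KL{(A,\tilde A,U_-)}{\mu\otimes\mu\otimes\upsilon}&\leq2L+\Delta+3.\notag
\end{align}
Under $\mu\otimes\mu\otimes\upsilon$, the point $\tilde Z$ is independent of $A$
and has the law of $Z$. Hence, by \eqref{eq:density},
\begin{equation}\label{eq:D2}
\KL{(A,\tilde Z)}{\mu\otimes\upsilon}\leq2L+\Delta+3+1/\eps\leq3L.
\end{equation}

\medskip\noindent\emph{The sections parallel to $E$.}
Let
\[
f_E(x)=\vol_k\big(K\cap(x+E)\big),\qquad
g_E(x)=\vol_k\big((1+\lambda)K\cap(x+E)\big).
\]
The projection of $\upsilon$ onto $E^\perp$ has the log-concave density
$f_E/\vol K$. We apply \eqref{eq:content} with $\beta=\eps^{5/4}$ to the
projections of $U_\pm$ and $\tilde Z$, conditionally on $A$. By \eqref{eq:D1} and
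\eqref{eq:D2}, the expectations below are finite, and
\begin{equation}\label{eq:typical}
\left|\Ee\log f_E(\tilde Z)-\Ee\log f_E(U_-)\right|\leq8\eps^{5/4}n.
\end{equation}
Since $f_E$ is even, \eqref{eq:reflect} gives
\begin{equation}\label{eq:even}
\Ee\log f_E(U_+)=\Ee\log f_E(U_-).
\end{equation}

Now, $X+U_+=(1-t)X+(1-t)U_-+t(1+\lambda)\tilde Z$. It follows that the set
\[
(1-t)X+(1-t)\big(K\cap(U_-+E)\big)+t(1+\lambda)\big(K\cap(\tilde Z+E)\big)
\]
is contained both in $X+U_++E$ and in $(1+\lambda)K$. By the Brunn--Minkowski
inequality in dimension $k$,
\begin{equation}\label{eq:BM}
g_E(X+U_+)\geq f_E(U_-)^{1-t}\left(2^kf_E(\tilde Z)\right)^t.
\end{equation}

By Fubini's theorem, \eqref{eq:volume} says that the integral of
$g_E(x+u)/f_E(u)$ with respect to $d\mu(x,E)\,d\upsilon(u)$ is at most
$e^{1/\eps}$. Combining this with \eqref{eq:gibbs} and \eqref{eq:D1}, and then
using \eqref{eq:BM}, \eqref{eq:even} and \eqref{eq:typical}, we obtain
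\begin{align*}
\frac1\eps&\geq\Ee\log\frac{g_E(X+U_+)}{f_E(U_+)}-\Delta-2\\
&\geq tk\log2-8t\eps^{5/4}n-\Delta-2\\
&\geq t\eps n\left(\log2-8\eps^{1/4}-O(\Lambda\eps)\right)-2.
\end{align*}
Since $t\eps n=n^{0.17}$ and $1/\eps=n^{0.01}$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call $(x,E)$ \emph{admissible} if $x\in\bd K$ and $E$ is a $k$-dimensional
subspace orthogonal to $N(x)$. Every point with $\dim N(x)\leq n-n^{0.99}$ belongs
to an admissible pair. We identify $E$ with its orthogonal projection. By
\eqref{eq:radii}, the admissible pairs then lie in a Euclidean ball of radius $2n$
in $\mathbb R^{n+n^2}$. So, they have an $n^{-3}$-net $\mathcal N$ that consists
of admissible pairs, with $\log|\mathcal N|=O(n^2\log n)$.

We say that $z\in(1+\lambda)K$ \emph{serves} $(x_0,E_0)\in\mathcal N$ if
$z\in\lambda x_0+K+E_0$. Apply Proposition~\ref{prop:heavy} to the uniform
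distribution on the pairs $(\lambda x_0,E_0)$ with $(x_0,E_0)$ not yet served. It
gives a point that serves at least an $e^{1/\eps}(1+\lambda)^{-n}$ fraction of
these. As $(1+\lambda)^n\leq2^{n+1}$, all of $\mathcal N$ is served after
\[
O\left(2^ne^{-1/\eps}n^2\log n\right)
\]
steps. This is less than \eqref{eq:main}.

Let $(x,E)$ be admissible, let $(x_0,E_0)\in\mathcal N$ be within distance
$n^{-3}$ of it, and let $z$ serve $(x_0,E_0)$. Write $z=\lambda x_0+u+e$ with
$u\in K$ and $e\in E_0$. By \eqref{eq:radii}, $|e|\leq5n$. Let $\nu\in N(x)$ be a
unit vector, and let $h=\langle x,\nu\rangle$. Then $h\geq1$ by \eqref{eq:radii},
and $\langle u,\nu\rangle\geq-h$ since $K=-K$. Moreover, $\nu$ is orthogonal to
$E$, and so $|\langle e,\nu\rangle|\leq n^{-3}|e|$. Thus,
\[
\langle z,\nu\rangle\geq\lambda h-2n^{-3}-h-5n^{-2}>0,
\]
and the direction of $-z$ illuminates $x$.
\end{proof}

\begin{rem}\label{rem:single}
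The gain in Proposition~\ref{prop:heavy} cannot be obtained from the volume of
each cylinder separately. Let $k\leq n/4$, and consider
\[
K=\left\{(r,p,q)\in\mathbb R\times\mathbb R^{n-k-1}\times\mathbb R^k\st
|r|+\max(|p|,|q|)\leq1\right\}.
\]
Let $x=(1,o,o)$, and let $E$ be the last factor. For large $n$, the volume of
$(x+K+E)\cap2K$, divided by that of $K$, is
\[
\frac12+\frac n2\int_0^1(1-s)^{n-k-1}(1+s)^k\,ds
\leq\frac12+\frac{n}{2(n-2k-1)}<2.
\]
\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The points not handled by Theorem~\ref{thm:main} satisfy $\dim N(x)\geq n-k+1$.
By a theorem of Anderson and Klee (see \cite[Section~2.2]{Sch}), they form a set
of $\sigma$-finite $(k-1)$-dimensional Hausdorff measure. This proves (1). In the
relative interior of a $j$-dimensional face of a polytope, the normal cone has
dimension $n-j$, which gives (2). For (3), the first claim is immediate. If
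finitely many convex bodies have a common interior point, then a normal cone of
their intersection is the sum of their normal cones at that point, and each
smooth body contributes at most one ray.
\end{proof}

\end{document}
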